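\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A polynomial rank--extent inequality]{A polynomial rank--extent inequality for block-product stabilizer decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is an open question whether every linear combination of $k$ stabilizer states has stabilizer extent polynomial in $k$. The best general bound, due to Sinha and Lovitz, is $2^{O(\sqrt{k\log k})}$. We prove a polynomial bound when the states are tensor products over blocks of qubits and, in each block, the factors come from a bounded number of stabilizer bases. The number of blocks, their sizes and the coefficients are unrestricted. In particular, every normalized superposition of $k$ unentangled stabilizer states has extent at most $k^{48}$. The question for arbitrary stabilizer states is not settled here.

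The same method gives a polynomial bound in the tensor powers of any finite dictionary, uniformly in the order of the tensor. We deduce a rank--norm inequality for sums of product Clifford unitaries and a covering theorem for sets that are linear combinations of few subcubes.
\end{abstract}

\maketitle

\section{Introduction}

There are two standard ways to measure the cost of building a vector $\psi\in(\C^2)^{\otimes n}$ from stabilizer states. The \emph{stabilizer rank} \cite{BSS} is the least number of stabilizer states whose span contains $\psi$. The \emph{stabilizer extent} \cite{BBC} is $\xi(\psi)=\Lambda(\psi)^2$, where
\[
\Lambda(\psi)=\min\Big\{\sum_i|c_i| \;:\; \psi=\sum_i c_i\phi_i,\ \text{each $\phi_i$ a unit stabilizer state}\Big\}.
\]
Extent is a convex quantity and can be bounded from below by duality. Rank is harder to handle, because a short decomposition may involve very large coefficients that almost cancel. This happens already for unentangled states. For instance,
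\begin{equation}\label{eq:example}
|0^n\rangle=2^{n/2}\,|{+}^n\rangle-\sum_{j=1}^n 2^{(n-j)/2}\,|0^{j-1}\,1\,{+}^{n-j}\rangle ,
\end{equation}
and the $n+1$ states on the right are linearly independent. A polynomial bound on extent in terms of rank must therefore replace the given states by new ones.

Mehraban and Tahmasbi \cite{MT} showed that a unit vector of stabilizer rank $k$ has overlap with some stabilizer state that is bounded below in terms of $k$ alone. Kalra and Sinha \cite{KS} used Barnes--Wall lattices to prove $\xi(\psi)\le 2^{O(k\log k)}$. This was improved to $2^{O(k)}$ by Dutt \cite{Dutt} and, simultaneously, to $2^{O(\sqrt{k\log k})}$ by Sinha and Lovitz \cite{SL}. Whether the bound can be made polynomial in $k$ is open. As pointed out in \cite{Dutt}, a positive answer would give efficient tomography of states of polynomial stabilizer rank. Exponential lower bounds on the rank of specific magic states were obtained recently \cite{LZ,Planar}, but those statements do not bound the extent of an arbitrary vector of low rank.

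\subsection{A polynomial rank--extent inequality}
We answer the question for decompositions with a product structure. Recall that a \emph{stabilizer basis} is the joint eigenbasis of a maximal commuting group of Pauli operators.

\begin{definition}[Width]\label{def:width}
Fix a partition of the qubits into blocks $B_1,\dots,B_r$. A family $\Phi$ of stabilizer states has \emph{width at most $t$} if one can choose $t$ stabilizer bases for each block so that every member of $\Phi$ is, up to a phase, a tensor product $\phi_1\otimes\dots\otimes\phi_r$ with each $\phi_j$ in one of the bases chosen for $B_j$.
\end{definition}

\begin{theorem}[Rank--extent inequality]\label{thm:main}
Let $\Phi$ be a family of $k$ stabilizer states that has width at most $t$ for some partition of the qubits. Then every $\psi\in\Span(\Phi)$ satisfies
\[
\xi(\psi)\le k^{16t}\,\|\psi\|^2 .
\]
\end{theorem}

Taking each qubit as a block, every family of unentangled stabilizer states has width at most $3$. At the other extreme, with a single block, the theorem applies to superpositions of $k$ arbitrarily entangled states taken from $t$ stabilizer bases. Since extent is Clifford-invariant, it also applies to the image of any such family under a Clifford unitary. For fixed $t$, it replaces the bound $2^{O(\sqrt{k\log k})}$ by a polynomial.

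Theorem~\ref{thm:main} falls short of the full question. An arbitrary family of $k$ states is only guaranteed to have width at most $k$, and in that case the bound of \cite{SL} is stronger. Remark~\ref{rem:limit} identifies the step at which our proof uses the width.

Write $F(f)=\max_\phi|\langle\phi,f\rangle|^2$ for the \emph{stabilizer fidelity} of a vector $f$, where $\phi$ ranges over unit stabilizer states. The dual form of the theorem is as follows.

\begin{corollary}[Fidelity]\label{cor:fidelity}
Let $\Phi$ be as in Theorem~\ref{thm:main}, and let $\Pi$ be the orthogonal projection onto its span. Then $\|\Pi f\|^2\le k^{16t}F(f)$ for every vector $f$. In particular, $F(\psi)\ge k^{-16t}$ for every unit vector $\psi\in\Span(\Phi)$.
\end{corollary}

\subsection{Finite dictionaries}
When the blocks have bounded size, the Pauli structure is not needed. A \emph{dictionary} is a finite set $\A$ of at least two pairwise non-proportional unit vectors that span a complex Hilbert space $H$. The \emph{atoms} of $H^{\otimes n}$ are the products $w_1\otimes\dots\otimes w_n$ with all $w_j\in\A$. We write $\Lambda_\A(\psi)$ for the least $\ell^1$ norm of the coefficients in an expansion of $\psi$ into atoms.

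\begin{theorem}[Dictionary inequality]\label{thm:dictionary}
For every dictionary $\A$ there is a constant $C_\A$ such that the following holds for all $n$ and $k$. If $\psi\in H^{\otimes n}$ is a linear combination of $k$ atoms, then
\[
\Lambda_\A(\psi)\le k^{C_\A}\|\psi\| .
\]
\end{theorem}

If $\A$ is linearly independent, then expansions are unique, and the theorem says that any $k$ atoms are polynomially well conditioned. Inequalities of this kind are familiar from noisy population recovery, where the norm is $L^1$ rather than Euclidean and the atoms are noisy versions of binary strings. In that setting, Wigderson and Yehudayoff \cite{WY} obtained a bound $k^{O(\log k)}$ by a halving argument. Lovett and Zhang \cite{LoZ} improved it to $k^{O(\log\log k)}$, and De, Saks and Tang \cite{DST} made it polynomial. Those results bound the coefficients of the given expansion. By \eqref{eq:example}, no such bound holds for a redundant dictionary, which is the main case of Theorem~\ref{thm:dictionary}.

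\subsection{Applications}
Sinha and Lovitz also bound the least $\ell^1$ norm $\Lambda_{\mathrm{Cl}}(M)$ of an expansion of an operator $M$ into Clifford unitaries, again with a factor $2^{O(\sqrt{k\log k})}$. For product unitaries we obtain a polynomial factor.

\begin{corollary}[Sums of product Clifford unitaries]\label{cor:clifford}
For every $q\ge1$ there is a constant $C_q$ with the following property. Partition $n$ qubits into blocks of size $q$, and let $M$ be a linear combination of $k$ tensor products of Clifford unitaries on the blocks. Then
\[
\|M\|_{\mathrm{op}}\le\Lambda_{\mathrm{Cl}}(M)\le k^{C_q}\,2^{-n/2}\|M\|_{\mathrm F}.
\]
\end{corollary}

Our second application is combinatorial. A \emph{subcube} of $\{0,1\}^n$ is obtained by fixing some of the coordinates. A linear combination of large subcubes can be the indicator of a much smaller set. We show that such a set is nevertheless mostly covered by few subcubes that are not much larger than itself.

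\begin{corollary}[Covering by subcubes]\label{cor:subcubes}
Let $A\subseteq\{0,1\}^n$ be a nonempty set whose indicator function is a linear combination of the indicators of $k$ subcubes. Then, for every $\eps>0$, all but at most $\eps|A|$ elements of $A$ can be covered by at most $\lceil k^{30}/\eps\rceil$ subcubes, each of size at most $k^{30}|A|$.
\end{corollary}

\subsection{Trading norm against rank}
Removing terms of a decomposition by Pauli projections is an established technique; see \cite{MT,SL}. In its usual form, each projection costs at least a constant factor. This cannot be afforded when a projection removes only a small fraction of the terms.

Suppose that a Pauli operator $Q$ fixes all but a fraction $\delta$ of the terms. Split $\psi=\psi_++\psi_-$ according to the eigenspaces of $Q$, so that $\psi_-$ has rank at most $\delta k$. If $\psi_-$ is not too small, then $\psi_+$ has noticeably smaller norm than $\psi$, and this pays for treating $\psi_-$ separately. If $\psi_-$ is very small, then a second Pauli operator removes a fraction $\delta/2t$ of the terms, at a cost of only $1+O(\|\psi_-\|/\|\psi\|)$ in norm. For a large enough exponent $C$, one of these two steps always preserves the bound $k^C\|\psi\|$.

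\subsection{Structure of the paper}
Section~\ref{sec:lagrangian} describes width in terms of Lagrangian subspaces and finds the two Pauli operators. Section~\ref{sec:main} proves the numerical inequality behind the induction and deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:fidelity}. Section~\ref{sec:dictionary} proves Theorem~\ref{thm:dictionary} and its corollaries.

\subsection{Notation}
The Euclidean norm is written $\|\cdot\|$, and inner products are conjugate-linear in the first argument. The operator and Frobenius norms are $\|\cdot\|_{\mathrm{op}}$ and $\|\cdot\|_{\mathrm F}$. Stabilizer states are unit vectors, and a \emph{family} of them is a set of pairwise non-proportional states. An operator $Q$ \emph{fixes} $\phi$ if $Q\phi=\phi$.

\section{Stabilizer states and Lagrangian subspaces}\label{sec:lagrangian}

\subsection{Pauli projections}
We use the standard stabilizer formalism \cite{Got,AG}. Let $V=\F_2^{2n}$, with its symplectic form $[\cdot,\cdot]$. The Pauli operators $W_x$, for $x\in V$, are Hermitian unitaries that satisfy
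\[
W_xW_y=(-1)^{[x,y]}W_yW_x ,
\]
and $W_xW_y$ is proportional to $W_{x+y}$. A \emph{signed Pauli operator} is an operator of the form $\pm W_x$.

A subspace $L\le V$ is \emph{Lagrangian} if $L=L^\perp$. A unit vector $\phi$ is a stabilizer state if
\[
\Lcal(\phi)=\{x\in V: W_x\phi=\pm\phi\}
\]
is Lagrangian. For a Lagrangian $L$, the joint eigenspaces of the operators $W_x$ with $x\in L$ are one-dimensional, and they form the stabilizer basis associated with $L$. Pauli operators map stabilizer states to stabilizer states, so they preserve the norm $\Lambda$.

For $x\in V$ and a Lagrangian $L$, define
\[
\pi_x(L)=(L\cap x^\perp)+\Span(x).
\]

\begin{lemma}[Projection]\label{lem:projection}
Let $\phi$ be a stabilizer state and let $Q=\pm W_x$. Then $(I+Q)\phi$ is either zero or a multiple of a stabilizer state with Lagrangian $\pi_x(\Lcal(\phi))$.
\end{lemma}

\begin{proof}
Write $L=\Lcal(\phi)$. If $x\in L$, then $\pi_x(L)=L$ and $(I+Q)\phi\in\{0,2\phi\}$.

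Otherwise $x\notin L^\perp$, so $L\cap x^\perp$ has dimension $n-1$. Hence $\pi_x(L)$ is isotropic of dimension $n$, and is therefore Lagrangian. The vector $(I+Q)\phi$ is fixed by $Q$. For $y\in L\cap x^\perp$, it is also fixed by one of $\pm W_y$, since $W_y$ commutes with $Q$. It therefore lies in a joint eigenspace of the operators $W_y$ with $y\in\pi_x(L)$.
\end{proof}

\subsection{Families of bounded width}
A partition into blocks gives an orthogonal decomposition $V=V_1\oplus\dots\oplus V_r$. We say that $\pm W_x$ is \emph{supported on $B_j$} if $x\in V_j$. A family $\Phi$ has width at most $t$ exactly when both of the following hold:
\begin{itemize}
\item for every $\phi\in\Phi$, we have $\Lcal(\phi)=\Lcal_1(\phi)\oplus\dots\oplus\Lcal_r(\phi)$, with $\Lcal_j(\phi)$ Lagrangian in $V_j$;
\item for every $j$, the subspace $\Lcal_j(\phi)$ takes at most $t$ values as $\phi$ ranges over $\Phi$.
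\end{itemize}

\begin{lemma}[Projections preserve width]\label{lem:width}
Let $\Phi$ have width at most $t$, and let $Q$ be a signed Pauli operator supported on one block. Normalize the nonzero vectors $(I+Q)\phi$ with $\phi\in\Phi$, and discard repetitions up to phase. The resulting family has width at most $t$.
\end{lemma}

\begin{proof}
Let $Q=\pm W_x$ with $x\in V_j$. By Lemma~\ref{lem:projection}, the new Lagrangians are obtained by applying $\pi_x$ to the old ones. This leaves $\Lcal_i(\phi)$ unchanged for $i\ne j$, and it replaces $\Lcal_j(\phi)$ by a Lagrangian of $V_j$ that depends only on $\Lcal_j(\phi)$ and $x$. The number of values in each block therefore does not increase.
\end{proof}

The next lemma provides the two operators used in the induction.

\begin{lemma}[A popular pair]\label{lem:pair}
Let $\Phi$ be a family of $k\ge2$ stabilizer states of width at most $t$. Then there are signed Pauli operators $Q$ and $R$, supported on one block, with the following properties.
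\begin{enumerate}
\item The number $s$ of members of $\Phi$ not fixed by $Q$ satisfies $1\le s\le\big(1-\frac1{2t}\big)k$.
\item The operator $R$ fixes at least $s/2t$ members of $\Phi$.
\item Either $R=-Q$ or $RQ=-QR$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the members of $\Phi$ are not all proportional, there is a block $B_j$ on which their tensor factors are not all proportional. Let $L\le V_j$ be a value of $\Lcal_j(\phi)$ that is taken by at least $k/t$ members.

The joint eigenspaces associated with $L$ on the block $B_j$ are one-dimensional. So there is an $x\in L$ such that neither $W_x$ nor $-W_x$ fixes every member of $\Phi$. Each member with $\Lcal_j(\phi)=L$ is fixed by one of these two operators. Choose $Q=\pm W_x$ to fix at least $k/2t$ members. This proves (1).

For each value $L'$ of $\Lcal_j(\phi)$ that does not contain $x$, choose $y(L')\in L'$ with $[x,y(L')]=1$. This is possible because $L'$ is its own orthogonal complement in $V_j$. There are at most $t-1$ such values.

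Now let $\phi$ be a member not fixed by $Q$. If $x\in\Lcal_j(\phi)$, then $\phi$ is fixed by $-Q$. Otherwise it is fixed by one of $\pm W_{y(\Lcal_j(\phi))}$, and both of these anticommute with $Q$. Thus each of the $s$ members not fixed by $Q$ is fixed by one of at most $1+2(t-1)<2t$ operators satisfying (3). One of these operators satisfies (2).
\end{proof}

\section{Proof of the rank--extent inequality}\label{sec:main}

\subsection{A two-point inequality}
The two expressions below are the costs of the two steps described in the introduction, divided by $k^C\|\psi\|$.

\begin{lemma}[Norm or rank]\label{lem:twopoint}
Let $m\ge2$, $K\ge1$ and $C\ge1+m\ln(8K^2)$. Let $0<\delta\le1-1/m$, and let $a,b\ge0$ satisfy $a^2+b^2=1$. Then
\[
\min\Big\{\,a+K\delta^Cb,\ \ \Big(1-\frac\delta m\Big)^C(a+Kb)+K\delta^Cb\,\Big\}\le1 .
\]
\end{lemma}

\begin{proof}
Put $\gamma=\delta^C$. By the assumptions on $\delta$ and $C$,
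\begin{equation}\label{eq:gamma}
\gamma\le\delta\,(1-1/m)^{C-1}\le\delta\,e^{-(C-1)/m}\le\frac{\delta}{8K^2}.
\end{equation}

Suppose first that $b\ge2K\gamma$. Since $a\le1-b^2/2$, the first expression is at most
\[
1-\frac{b^2}2+K\gamma b\le1 .
\]

Suppose now that $b<2K\gamma$. Since $a\le1$ and $\gamma\le1$, the second expression is at most
\[
(1-\delta/m)^C+2Kb\le(1-\delta/m)^C+4K^2\gamma .
\]
We have $C\ge m$, so $(1-\delta/m)^C\le e^{-\delta}\le1-\delta/2$. By \eqref{eq:gamma}, we also have $4K^2\gamma\le\delta/2$. The second expression is therefore at most $1$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix the qubits, the partition and $t$, and put $C=8t$. We must show that
\begin{equation}\label{eq:goal}
\Lambda(\psi)\le|\Phi|^C\,\|\psi\|
\end{equation}
for every family $\Phi$ of width at most $t$ and every $\psi\in\Span(\Phi)$. Let $G(\Phi)$ be the set of signed Pauli operators that fix all members of $\Phi$.

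Suppose that \eqref{eq:goal} fails. Choose a counterexample for which $k=|\Phi|$ is as small as possible and, subject to this, $|G(\Phi)|$ is as large as possible. Clearly $k\ge2$, and we may assume that $\|\psi\|=1$.

Let $Q$, $R$ and $s$ be given by Lemma~\ref{lem:pair}, and set
\[
P_\pm=\frac{I\pm Q}2,\qquad \psi_\pm=P_\pm\psi,\qquad a=\|\psi_+\|,\qquad b=\|\psi_-\| .
\]
Then $\psi=\psi_++\psi_-$ and $a^2+b^2=1$. The projection $P_-$ annihilates every member fixed by $Q$. By Lemma~\ref{lem:width}, the vector $\psi_-$ thus lies in the span of a family of width at most $t$ with at most $s<k$ members. The minimality of $k$ gives
\begin{equation}\label{eq:minus}
\Lambda(\psi_-)\le s^Cb .
\end{equation}
We now bound $\Lambda(\psi_+)$ in two ways.

\emph{Using the decrease in norm.}
The vector $\psi_+$ lies in the span of the family $\Phi_+$ obtained by applying $P_+$ to $\Phi$. This family has width at most $t$ and at most $k$ members.

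We claim that $G(\Phi_+)$ strictly contains $G(\Phi)$. Some member of $\Phi$ is fixed by $Q$, and two signed Pauli operators that fix a common nonzero vector commute. So every element of $G(\Phi)$ commutes with $P_+$, and hence belongs to $G(\Phi_+)$. Moreover, $Q\in G(\Phi_+)$, while $Q\notin G(\Phi)$ because $s\ge1$.

By the choice of the counterexample, \eqref{eq:goal} holds for $\Phi_+$. Together with \eqref{eq:minus}, this gives
\begin{equation}\label{eq:first}
\Lambda(\psi)\le k^Ca+s^Cb .
\end{equation}

\emph{Using a decrease in rank.}
We claim that
\begin{equation}\label{eq:plus}
\Lambda(\psi_+)\le\Big(k-\frac s{2t}\Big)^C(a+b)+s^Cb .
\end{equation}
If $R=-Q$, then $P_+$ annihilates at least $s/2t$ members of $\Phi$. So $|\Phi_+|\le k-s/2t$, and \eqref{eq:plus} follows from the minimality of $k$.

Otherwise $R$ anticommutes with $Q$, and so $P_+R=RP_-$. Consider
\[
u=P_+(I-R)\psi=\psi_+-R\psi_- .
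\]
The second expression shows that $\|u\|\le a+b$. The operator $I-R$ annihilates at least $s/2t$ members of $\Phi$. Two applications of Lemma~\ref{lem:width} then show that $u$ lies in the span of a family of width at most $t$ with at most $k-s/2t$ members. Hence
\[
\Lambda(u)\le\Big(k-\frac s{2t}\Big)^C(a+b).
\]
Since $\psi_+=u+R\psi_-$ and $\Lambda(R\psi_-)=\Lambda(\psi_-)$, inequality \eqref{eq:plus} follows from \eqref{eq:minus}.

Adding \eqref{eq:minus} and \eqref{eq:plus}, we obtain
\begin{equation}\label{eq:second}
\Lambda(\psi)\le\Big(k-\frac s{2t}\Big)^C(a+b)+2s^Cb .
\end{equation}

\emph{Conclusion.}
Put $\delta=s/k$, $m=2t$ and $K=2$. Then $0<\delta\le1-1/m$, and $C=8t\ge1+2t\ln32$. After division by $k^C$, the right-hand sides of \eqref{eq:first} and \eqref{eq:second} are bounded by the two expressions in Lemma~\ref{lem:twopoint}. It follows that $\Lambda(\psi)\le k^C$, a contradiction.

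This proves \eqref{eq:goal}, and squaring gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fidelity}]
Expand $\psi=\Pi f$ into stabilizer states with coefficients of $\ell^1$ norm $\Lambda(\psi)$. Then
\[
\|\psi\|^2=\langle f,\psi\rangle\le\Lambda(\psi)\,F(f)^{1/2}\le k^{8t}\,\|\psi\|\,F(f)^{1/2}.
\]
This gives the first statement. The second is the case where $f$ lies in $\Span(\Phi)$.
\end{proof}

\begin{remark}\label{rem:limit}
The width is used only to ensure that Lemma~\ref{lem:pair} applies to every family met in the induction. If the Lagrangians of the $k$ states meet pairwise in $\{0\}$, then a Pauli operator other than the identity fixes at most one of the states, and the lemma has no useful analogue. Such a family is almost orthonormal when $n$ is much larger than $\log k$, so it is not itself a difficult case. The difficulty lies in families that contain long chains of overlapping states while no Pauli operator fixes a constant fraction of them. We do not know how to treat these.
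\end{remark}

\section{The dictionary inequality and its corollaries}\label{sec:dictionary}

\subsection{Tensor powers of a dictionary}
For a dictionary $\A$ in $H$, define
\[
m=|\A|,\qquad d=\dim H,\qquad
\eta=\min_{\substack{w,w'\in\A\\ w\ne w'}}\sqrt{1-|\langle w,w'\rangle|^2},\qquad
\kappa=\max_{\substack{v\in H\\ \|v\|=1}}\Lambda_\A(v).
\]
We prove Theorem~\ref{thm:dictionary} with
\begin{equation}\label{eq:constant}
K=\kappa\sqrt d+\frac1\eta,\qquad C=C_\A=1+m\ln(8K^2).
\end{equation}
Multiplying expansions shows that $\Lambda_\A(v\otimes\tau)\le\Lambda_\A(v)\Lambda_\A(\tau)$. We use this without comment.

\begin{proof}[Proof of Theorem~\ref{thm:dictionary}]
We argue by induction on $n$, for all $k$ at once. The case $n=0$ is trivial, with $H^{\otimes0}=\C$ and the single atom $1$.

Let $n\ge1$, and let $\psi$ be a unit vector with
\[
\psi=\sum_{i=1}^k c_i\,w_i\otimes\tau_i,
\]
where $w_i\in\A$ and each $\tau_i$ is an atom of $H^{\otimes(n-1)}$. Let $w$ be the most frequent of the first factors $w_i$, and let $s$ be the number of indices with $w_i\ne w$. Then $s\le(1-1/m)k$. If $s=0$, the claim follows at once from the induction hypothesis.

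Otherwise, some $w'\ne w$ occurs at least $s/m$ times. Choose an orthonormal basis $w,e_1,\dots,e_{d-1}$ of $H$ such that
\[
w'=\alpha w+\beta e_1,\qquad |\alpha|\le1,\qquad \beta\ge\eta .
\]
Write
\[
\psi=w\otimes\psi_0+\sum_{l=1}^{d-1}e_l\otimes\psi_l,\qquad
a=\|\psi_0\|,\qquad b=\Big(\sum_{l=1}^{d-1}\|\psi_l\|^2\Big)^{1/2},
\]
so that $a^2+b^2=1$.

For $l\ge1$, the vector $\psi_l=\sum_i c_i\langle e_l,w_i\rangle\tau_i$ is a combination of at most $s$ atoms. By the induction hypothesis and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:tail}
\Lambda_\A\Big(\sum_{l=1}^{d-1}e_l\otimes\psi_l\Big)\le\kappa\,s^C\sum_{l=1}^{d-1}\|\psi_l\|\le\kappa\sqrt d\;s^Cb .
\end{equation}
The vector $\psi_0$ is a combination of at most $k$ atoms, and so
\begin{equation}\label{eq:dfirst}
\Lambda_\A(\psi)\le k^Ca+Ks^Cb .
\end{equation}

For a second bound, consider
\[
u=\psi_0-\frac\alpha\beta\,\psi_1=\sum_{i=1}^k c_i\Big(\langle w,w_i\rangle-\frac\alpha\beta\langle e_1,w_i\rangle\Big)\tau_i .
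\]
The terms with $w_i=w'$ vanish, so $u$ is a combination of at most $k-s/m$ atoms. Also $\|u\|\le a+b/\eta$. Applying the induction hypothesis to $u$ and to $\psi_1$ gives
\[
\Lambda_\A(\psi_0)\le\Big(k-\frac sm\Big)^C\Big(a+\frac b\eta\Big)+\frac{s^Cb}\eta .
\]
Combining this with \eqref{eq:tail}, we obtain
\begin{equation}\label{eq:dsecond}
\Lambda_\A(\psi)\le\Big(k-\frac sm\Big)^C(a+Kb)+Ks^Cb .
\end{equation}
By Lemma~\ref{lem:twopoint} with $\delta=s/k$, one of the bounds \eqref{eq:dfirst} and \eqref{eq:dsecond} is at most $k^C$.
\end{proof}

\subsection{Product Clifford unitaries}

\begin{proof}[Proof of Corollary~\ref{cor:clifford}]
Let $H$ be the space of operators on $q$ qubits, with inner product $\langle X,Y\rangle=2^{-q}\tr(X^*Y)$. Let $\A$ contain one representative of each $q$-qubit Clifford unitary up to phase. This is a finite set of pairwise non-proportional unit vectors. It spans $H$, since the Pauli operators are Clifford unitaries.

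The Hilbert norm on $H^{\otimes(n/q)}$ is $2^{-n/2}\|\cdot\|_{\mathrm F}$, and every atom is an $n$-qubit Clifford unitary. Theorem~\ref{thm:dictionary} therefore gives the second inequality. The first holds because unitaries have operator norm $1$.
\end{proof}

\subsection{Covering by subcubes}

\begin{proof}[Proof of Corollary~\ref{cor:subcubes}]
Use the dictionary $\A=\{|0\rangle,|1\rangle,|+\rangle\}$ in $\C^2$. Its atoms are exactly the functions $|S|^{-1/2}\one_S$, where $S$ is a subcube.

Here $m=3$, $d=2$, $\eta=1/\sqrt2$ and $\kappa\le\sqrt2$. Thus $K\le2+\sqrt2$, and \eqref{eq:constant} gives $C_\A\le15$. Put $M=k^{15}$. By Theorem~\ref{thm:dictionary}, we can write
\[
\one_A=\sum_S c_S\,|S|^{-1/2}\one_S\qquad\text{with}\qquad\sum_S|c_S|\le M|A|^{1/2}.
\]

Let $B\subseteq A$ be nonempty. Taking the inner product of this expansion with $\one_B$, we find a subcube $S$ such that
\begin{equation}\label{eq:greedy}
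|B\cap S|\ge\frac{|B|\,|S|^{1/2}}{M|A|^{1/2}} .
\end{equation}
Using $|B\cap S|\le|B|$ and $|S|\ge|B\cap S|$ in \eqref{eq:greedy} gives, respectively,
\[
|S|\le M^2|A|\qquad\text{and}\qquad|B\cap S|\ge\frac{|B|^2}{M^2|A|}.
\]

Start with $B_0=A$. As long as $B_i$ is nonempty, obtain $B_{i+1}$ by removing such a subcube from $B_i$. The proportions $\theta_i=|B_i|/|A|$ satisfy $\theta_{i+1}\le\theta_i-\theta_i^2/M^2$. Hence either $\theta_{i+1}=0$ or
\[
\frac1{\theta_{i+1}}\ge\frac1{\theta_i}+\frac1{M^2}.
\]
After at most $\lceil M^2/\eps\rceil$ steps, the uncovered proportion is at most $\eps$.
\end{proof}

\end{document}
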